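\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\abs}{\operatorname{abs}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Sharp Contraction Threshold for Self-Inhibited Reservoir Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the nodes of a leaky reservoir can be coupled, for a
given self-inhibition, before generalized synchronization can no longer be
guaranteed for all inputs. For $N$ nodes, unit leak and connectivity matrix
$A=-LI+E$, the largest admissible spectral norm of $E$ is of order
$L/\log\min\{L,N\}$. Uniformly in $N$, it is $(\pi/2+o(1))L/\log L$ as
$L\to\infty$. On the same class of matrices, the $1$- and $\infty$-logarithmic
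norms guarantee only order $L/\sqrt N$, and weighted Euclidean norms only order
$\sqrt L$. The dimension-free condition is explicit, needs only spectral norms,
and extends to unequal self-inhibitions and positive definite leak matrices.
Its proof treats each node as a random sample-and-hold device, which cannot
increase quadratic variation. An explicit tanh reservoir with a periodic input
shows that the constant $\pi/2$ is optimal.
\begin{description}
\item[Keywords] reservoir computing, contraction theory, echo state property,
synchronization, asynchronous iteration, quadratic variation
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Echo state networks \cite{Jaeger2001} and liquid state machines
\cite{Maass2002} introduced the idea of leaving a recurrent network untrained
and fitting only a readout. The idea works only if the driven network forgets
its initial state. This requirement is the echo state property (ESP). When the
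input comes from a dynamical system, it takes the form of generalized
synchronization (GS) \cite{Lu2018,Hart2024,Alvarez2026}.

We first fix some terms. A \textit{reservoir} is the driven network, without
its readout. It has the \textit{ESP} for an input if exactly one solution
remains bounded in the infinite past \cite{Alvarez2026}. It is
\textit{contracting} if, in some fixed norm, the distance between any two
trajectories with a common input shrinks at a uniform exponential rate
\cite{Lohmiller1998}. Contraction gives the ESP and a unique GS.
\textbf{Throughout, the activation function $\sigma$ acts component-wise and is
nondecreasing and $1$-Lipschitz}, and inputs are bounded and continuous. We
write $|\cdot|$ for the Euclidean norm of a vector, $\norm{\cdot}_2$ for the
spectral norm of a matrix, and $\abs(\cdot)$ for the entry-wise absolute value.

Wong, Martin and Eckhardt \cite{Wong2024} studied the reservoir
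\begin{equation}
\dot x=-Cx+\sigma(Ax+Bu),\label{eq:res}
\end{equation}
with $x\in\Reals^N$, $u\in\Reals^M$ and a symmetric positive definite leak
matrix $C$. They proved contraction when $\norm{A}_2$ is below the smallest
singular value $s_N(C)$. They also gave conditions in terms of the $1$- and
$\infty$-logarithmic norms (lognorms) of $A$, and drew from them the guideline
that the diagonal of $A$ should be negative and its other entries small.
Optimally weighted versions of these lognorm conditions are due to Davydov,
Proskurnikov and Bullo \cite{Davydov2021}. Weighted Euclidean norms were treated
for symmetric $A$ in Refs.~\cite{Kozachkov2021,Centorrino2023}. For general $A$,
Gokhale \textit{et al.} \cite{Gokhale2026} recently obtained a linear matrix
inequality (LMI) that certifies Euclidean contraction.

We ask how much coupling a negative diagonal can actually support. Take $C=I$
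and $A=-LI+E$, and suppose that only $\norm{E}_2$ is known. The lognorm
conditions then allow $\norm{E}_2$ to be at most of order $L/\sqrt N$. No
weighted Euclidean norm, and hence no instance of the LMI, allows more than
$2\sqrt{L+1}$. We prove that the true threshold is of order
$L/\log\min\{L,N\}$, and that its infimum over $N$ is asymptotic to
$\pi L/(2\log L)$.

The tools come from the theory of functions of bounded $p$-variation. We use a
norm from the interpolation scale of Bergh and Peetre \cite{Bergh1974} and
Pisier and Xu \cite{Pisier1987}, the dyadic splitting of Rademacher and Menshov,
and the duality between step functions and quadratic variation that is familiar
from dispersive equations \cite{Hadac2009}. The estimates we need are proved
below. To our knowledge, their use for driven networks and the resulting
thresholds are new. As in Ref.~\cite{Wong2024}, \textbf{the guarantees hold for
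every $B$ and every input}, and sharpness is meant in that sense.

Section \ref{sec:disc} treats discrete time, where the mechanism is easiest to
see. Section \ref{sec:cont} contains the main results, which concern
\eqref{eq:res}, and compares them with earlier conditions. Section
\ref{sec:discussions} discusses the $2$-lognorm and the remaining gaps. The
longer estimates are collected in the appendices.

\section{Discrete Time Systems}\label{sec:disc}

Consider the leaky echo state network \cite{Jaeger2007}, with $0<\alpha<1$:
\begin{equation}
x_{t+1}=(1-\alpha)x_t+\alpha\,\sigma(Ax_t+Bu_t).\label{eq:esn}
\end{equation}
We separate self-inhibition from coupling by writing
\begin{equation}
A=\Delta(G-I),\quad \Delta=\mathrm{diag}(\ell_i),\quad 0\le\ell_i\le L .
\label{eq:split}
\end{equation}
Every matrix with a negative diagonal has this form with $\ell_i=-a_{ii}$,
although we do not require $G$ to have zero diagonal. For $A=-LI+E$ we have
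$G=E/L$.

Let $z_t$ be the difference of two trajectories with a common input. A
difference $\sigma(a)-\sigma(b)$ equals $D(a-b)$ for some diagonal $D$ with
entries in $[0,1]$, which we call a \textit{slope matrix}. Therefore $z_t$ obeys
the virtual displacement system (VDS) $z_{t+1}=(1-\alpha)z_t+\alpha D_tAz_t$.
In terms of $y_t=(1-\alpha)^{-t}z_t$, this reads
\begin{equation}
y_{t+1}=y_t+\Theta_t(Gy_t-y_t),\quad
\Theta_t=\frac{\alpha}{1-\alpha}D_t\Delta .\label{eq:async}
\end{equation}
If $\alpha(1+L)\le1$, then $\Theta_t$ is again a slope matrix. Each node moves
some fraction of the way toward its entry of $Gy_t$, and the input decides which
nodes move.

Equation \eqref{eq:async} is an asynchronous iteration without delays
\cite{Asarin1992}. When delays are allowed, convergence requires $\abs(G)$ to
have spectral radius below one \cite{Chazan1969}, which can force $\norm{G}_2$
down to order $N^{-1/2}$. For a fixed cyclic order, triangular truncation
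\cite{Kwapien1970} is known to produce factors of $\log N$ \cite{Oswald1994}.
Our first result is that an arbitrary schedule costs only this logarithm.

\begin{theorem}\label{thm:N}
There is an absolute constant $c_0>0$ with the following property. If $N\ge2$
and $\norm{G}_2\le c_0/\log N$, then $|y_t|\le6|y_0|$ in \eqref{eq:async} for all
$t$ and all sequences of slope matrices $\Theta_t$.
\end{theorem}

The proof is in Appendix \ref{app:N}. Under this hypothesis, and with
$\alpha(1+L)\le1$, the reservoir \eqref{eq:esn} contracts by the factor
$1-\alpha$ per step in the norm $\sup_{t,\Theta}|y_t|$ of the initial vector.

The logarithm is necessary. For $N\ge3$, define the skew-symmetric cosecant
matrix $Q$ by
\begin{equation}
Q_{ii}=0,\quad Q_{ik}=Q_{i-k},\quad Q_j=\frac1{N\sin(\pi j/N)} .
\end{equation}
It appears in the periodic form of Hilbert's inequality \cite{Montgomery1974}.
Appendix \ref{app:Q} shows that
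\begin{equation}
\norm{Q}_2<1,\qquad \sum_{j=1}^{N-1}Q_j\ge\frac2\pi\log\frac N2 .\label{eq:Q}
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $0<\theta\le1$, $\tau\ge0$ and $G=\epsilon Q$, where
\begin{equation}
\epsilon>\frac{2-\theta}{\theta}\,\frac{\pi e^{N\tau/2}}{2\log(N/2)} .
\label{eq:cyc}
\end{equation}
At step $n$ of \eqref{eq:async}, update only node $n$ modulo $N$, with weight
$\theta$. Then some nonzero solution satisfies $y_{n+N}=-q^Ny_n$ with
$q>e^\tau$.
\end{lemma}

\begin{proof}
Extend the components of vectors to all integer indices by
$y^{(i+N)}=-y^{(i)}$. Then $(Qy)^{(n)}=\sum_{j=1}^{N-1}Q_jy^{(n-j)}$. Try
$y_n^{(n-j)}=q^{n-j}$ for $1\le j\le N$, so that $y_n^{(n)}=-q^{n-N}$. This form
is reproduced at step $n+1$ exactly when
\[
\theta\epsilon\sum_{j=1}^{N-1}Q_jq^{-j}=1+(1-\theta)q^{-N}.
\]
Pairing $j$ with $N-j$ gives $\sum Q_jq^{-j}\ge q^{-N/2}\sum Q_j$. By
\eqref{eq:Q} and \eqref{eq:cyc}, the left side is the larger one at $q=e^\tau$.
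It is the smaller one as $q\to\infty$, so there is a root $q>e^\tau$.
\end{proof}

With $\theta=1$ and $\tau=0$, the lemma shows that the conclusion of Theorem
\ref{thm:N} can fail once $\norm{G}_2$ exceeds $\pi/(2\log(N/2))$.

\section{Continuous Time Systems}\label{sec:cont}

\subsection{Reduction to Discrete Time}\label{sec:reduce}

The difference of two trajectories of \eqref{eq:res} obeys the VDS
\begin{equation}
\dot z=-Cz+D(t)Az,\label{eq:vds}
\end{equation}
where $D(t)$ is a measurable slope matrix. Our sufficient conditions hold for
all such $D(t)$, so $B$ and $u$ play no further role in them.

Let $C=I$, let $A$ have the form \eqref{eq:split}, and put $H=D\Delta$. Then
$y=e^tz$ solves $\dot y=H(Gy-y)$. Its propagator is the limit, as $s\to0$, of
products of steps \eqref{eq:async} with
$\Theta_n=\int_{ns}^{(n+1)s}H\,dt$. These are slope matrices for $sL\le1$, so
Theorem \ref{thm:N} gives
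\begin{equation}
\norm{G}_2\le\frac{c_0}{\log N}\ \Longrightarrow\
|z(t)|\le6e^{-t}|z(0)| .\label{eq:contN}
\end{equation}
The reservoir then contracts at the full rate of its leak, however large $L$ is.

\subsection{Removing the Dimension with Quadratic Variation}

In continuous time the nodes respond on time scales between $1/L$ and $1$. This
allows $\log N$ to be replaced by $\log L$. For $L\ge2$, define
\begin{equation}
\gamma(L)=\frac2\pi\left[\log\!\Big(1+\frac{\pi^2L}{1+\log L}\Big)
+1+\frac{\pi}{\log L}\right].\label{eq:gamma}
\end{equation}
Rescaling time in \eqref{eq:vds} divides $A$ and $C$ by a common factor, so we
may assume $s_N(C)=1$.

\begin{theorem}\label{thm:L}
Let $s_N(C)=1$, $\kappa=\norm{C}_2$ and $A=A_0+\Delta(G-I)$. Here $\Delta$ is as
in \eqref{eq:split} with $L\ge2$, and $\eta=\norm{A_0}_2<1$. The reservoir
\eqref{eq:res} is contracting if
\begin{equation}
\chi\,\gamma(L)\norm{G}_2<1,\qquad
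\chi=1+\frac{3\kappa(\kappa-1+\eta)}{1-\eta}.\label{eq:main}
\end{equation}
In particular, for $C=I$ and $A=-LI+E$ it is contracting, in every dimension, if
$\norm{E}_2<L/\gamma(L)$.
\end{theorem}

The choice $\Delta=0$, $G=0$ recovers the condition $\norm{A}_2<s_N(C)$ of
Ref.~\cite{Wong2024}.

The proof measures whole trajectories instead of states. For a bounded scalar
function $f$ on $\Reals$, let $[f]_s^t=f(t)-e^{s-t}f(s)$. This is the part of an
increment that the leak does not explain. Define the \textit{leaky quadratic
variation}
\begin{equation}
V(f)^2=\sup_{t_0<\dots<t_n}\ \sum_{k=1}^n\big([f]_{t_{k-1}}^{t_k}\big)^2 .
\end{equation}
Allowing $t_0=-\infty$, with $[f]_{-\infty}^t=f(t)$, does not change the
supremum. Let $\norm{\cdot}$ denote the $L^2(\Reals)$ norm. For $f$ in the
Sobolev space $W^{1,2}(\Reals)$, put
\begin{equation}
X(f)=\max\big\{V(f),\,L^{-1/2}\norm{\dot f+f}\big\}.
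\end{equation}
For vector functions, $V$, $X$ and $\norm{\cdot}$ denote the Euclidean norm of
the list of component-wise values.

We need two elementary bounds. Averaging the definition of $V$ over all
translates of the grid $\delta\mathbb Z$ gives
\begin{equation}
I_\delta(f):=\frac1\delta\int\big([f]_{t-\delta}^t\big)^2dt\le V(f)^2 .
\label{eq:grid}
\end{equation}
Also, $[f]_s^t=\int_s^te^{t'-t}(\dot f+f)\,dt'$. Using \eqref{eq:grid} with
$\delta=1$ on the left and the Cauchy--Schwarz inequality on the right,
\begin{equation}
(1-e^{-1})\norm{f}\le V(f)\le\norm{\dot f+f}/\sqrt2 .\label{eq:elem}
\end{equation}

The next two lemmas describe the two halves of the feedback loop. The nodes
amplify nothing, and the coupling amplifies by at most $\gamma(L)\norm{G}_2$.
They are proved in Appendices \ref{app:hold} and \ref{app:fourier}.

\begin{lemma}\label{lem:hold}
Let $h$ be measurable, with $0\le h\le L$ and $h=0$ outside $[0,T]$. For
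$v\in W^{1,2}(\Reals)$, let $p=S_hv$ solve $\dot p+p=h(v-p)$ with $p=0$ for
$t\le0$. Then $X(p)\le V(v)$.
\end{lemma}

\begin{lemma}\label{lem:fourier}
For $L\ge2$, every matrix $G$ and every $z\in W^{1,2}(\Reals;\Reals^N)$,
\[
V(Gz)\le\gamma(L)\norm{G}_2\,X(z).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Take a solution of \eqref{eq:vds} and a time $T>0$. Reset $D=0$ outside $[0,T]$,
which does not affect the solution on $[0,T]$. Extend $z$ backward by
$z(t)=(1+t)z(0)$ on $[-1,0]$ and by zero before that. Then
$z\in W^{1,2}(\Reals;\Reals^N)$, so $X(z)$ is finite, and
\[
\dot z+z=H(Gz-z)+f,\qquad f=Zz+f_0 .
\]
Here $H=D\Delta$ and $Z=I-C+DA_0$. The term $f_0$ equals $\dot z+Cz$ on $[-1,0]$
and vanishes elsewhere, so $\norm{f_0}\le(1+\kappa)|z(0)|$. Below, $K$ denotes
constants that do not depend on $D$, $T$ or $z(0)$.

Let $S$ apply $S_{H_{ii}}$ to the $i$th component, and let
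$g(t)=\int_{-\infty}^te^{s-t}f(s)\,ds$. Then $z=g+S(Gz)-Sg$. Lemma
\ref{lem:hold}, \eqref{eq:elem} and $L\ge2$ give
\begin{equation}
X(z)\le X(g)+V(Gz)+V(g)\le V(Gz)+\sqrt2\norm{f}.\label{eq:loop}
\end{equation}

To bound $f$, put $p=S(Gz)$ and $q=z-p$. Then
\[
\dot q+q=-Hq+Zq+Zp+f_0 .
\]
We have $q\T Hq\ge0$, $q\T Zq\le\eta|q|^2$ and $\norm{Z}_2\le\kappa-1+\eta$.
Multiplying by $q\T$ and integrating over $\Reals$ yields
$(1-\eta)\norm{q}\le(\kappa-1+\eta)\norm{p}+\norm{f_0}$. It follows that
$(1-\eta)\norm{z}\le\kappa\norm{p}+\norm{f_0}$, and hence
\[
\norm{f}\le\frac{\kappa(\kappa-1+\eta)}{1-\eta}\norm{p}+K|z(0)| .
\]
By \eqref{eq:elem} and Lemma \ref{lem:hold}, $\sqrt2\norm{p}\le3V(Gz)$.
Inserting this into \eqref{eq:loop} and applying Lemma \ref{lem:fourier},
\[
X(z)\le\chi\gamma(L)\norm{G}_2\,X(z)+K|z(0)| .
\]
Condition \eqref{eq:main} now gives $X(z)\le K|z(0)|$. By \eqref{eq:elem}, and
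because $T$ is arbitrary, every solution of \eqref{eq:vds} satisfies
$\int_0^\infty|z|^2dt\le K|z(0)|^2$.

The last step is a standard converse Lyapunov construction. Let $W(\zeta)^2$ be
the supremum of this integral over all $D$, with $z(0)=\zeta$. Then $W$ is a norm
and $W(\zeta)^2\le K|\zeta|^2$. Concatenating slope signals shows that, for
$s<t$,
\[
W(z(t))^2\le W(z(s))^2-\int_s^t|z|^2dt' .
\]
Hence $\frac{d}{dt}W(z)^2\le-W(z)^2/K$ almost everywhere, and the reservoir
contracts in the norm $W$.
\end{proof}

\subsection{Loss of Synchronization}

The following counterexample is an actual tanh reservoir, so it rules out every
possible certificate of the ESP.

\begin{theorem}\label{thm:sharp}
Let $N\ge3$, $L>0$, $\sigma=\tanh$, $B=C=I$ and $A=-LI+rQ$. Suppose that for
some $\tau>0$,
\begin{equation}
r>\frac{\pi L}{2\log(N/2)}\,e^{N\tau/2}\coth\frac{L\tau}2 .\label{eq:fail}
\end{equation}
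Then there is a smooth periodic input for which \eqref{eq:res} has two distinct
solutions that are bounded on all of $\Reals$.
\end{theorem}

\begin{proof}
On $[n\tau,(n+1)\tau)$, give node $n$ modulo $N$ the slope $1$ and all other
nodes the slope $0$. Since $Q$ has zero diagonal, $y=e^tz$ performs exactly one
step of Lemma \ref{lem:cycle} in this interval, with $\epsilon=r/L$ and
$\theta=1-e^{-L\tau}$. As $(2-\theta)/\theta=\coth(L\tau/2)$, condition
\eqref{eq:fail} is \eqref{eq:cyc}. The monodromy matrix of \eqref{eq:vds}
therefore has the eigenvalue $-(qe^{-\tau})^N$, of modulus greater than one.

The monodromy matrix depends continuously on $D$ in $L^1(0,N\tau)$. We can thus
replace the slopes by smooth periodic functions $d_i(t)\in(0,1)$ and keep an
eigenvalue outside the unit circle. Put
$\xi_i=\operatorname{arcosh}(d_i^{-1/2})$, so that $\tanh'(\xi_i)=d_i$. Let
$x_*$ be the periodic solution of $\dot x=-x+\tanh\xi$, and choose the input
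$u=\xi-Ax_*$. Then $x_*$ solves \eqref{eq:res}, and the linearization along it is
\eqref{eq:vds}.

The period map is a smooth diffeomorphism with an expanding eigenvalue at its
fixed point $x_*(0)$. By the strong unstable manifold theorem, a second solution
approaches $x_*$ as $t\to-\infty$. It is also bounded forward in time, because
$\tanh$ is bounded.
\end{proof}

A periodic input is an observation of a rotation of the circle. So the ESP, and
with it uniformly attracting GS, already fails for this very simple drive.

Let $r_*(L,N)$ be the supremum of those $r$ for which every $N$-node tanh
reservoir with $C=I$, $A=-LI+E$ and $\norm{E}_2<r$ has the ESP for all $B$ and
all inputs. Let $r_*(L)=\inf_Nr_*(L,N)$.

\begin{corollary}\label{cor:main}
For $L,N\ge3$, up to absolute constant factors,
\begin{equation}
r_*(L,N)\asymp\frac{L}{\log\min\{L,N\}} .
\end{equation}
As $L\to\infty$,
\begin{equation}
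r_*(L)=\frac{\pi}{2}\,\frac{L}{\log L-\log\log L+O(\log\log\log L)} .
\label{eq:asym}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:contN} and Theorem \ref{thm:L}, $r_*(L,N)$ is at least the larger
of $c_0L/\log N$ and $L/\gamma(L)$. Moreover,
$\frac\pi2\gamma(L)=\log L-\log\log L+O(1)$. These are the lower bounds.

Adding isolated nodes preserves a counterexample. Theorem \ref{thm:sharp} with
$n=\min\{N,\lfloor L\rfloor\}$ nodes and $\tau=1/L$ therefore gives
$r_*(L,N)\le6L/\log(n/2)$.

For \eqref{eq:asym}, write $l=\log L$ and take $\tau=(\log l)/L$ and
$N=\lfloor L/(l\log l)\rfloor$. Both $e^{N\tau/2}$ and $\coth(L\tau/2)$ are then
$1+O(1/l)$. Hence
\[
\frac{\pi L}{2r_*(L)}\ge l-\log l-\log\log l-O(1).\qedhere
\]
\end{proof}

\subsection{Interpretation}

Table \ref{tab:compare} compares the guarantees. The two middle rows are
limitations of entire families of norms. Appendix \ref{app:compare} exhibits a
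single matrix $E$ that imposes both, so choosing the better method for each
matrix does not remove them.

\begin{table}[h]
\caption{Radius of the ball of couplings $E$ on which contraction can be
guaranteed, for $C=I$, $A=-LI+E$, $L\ge3$, and $N\ge4$ a power of two.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{ll}
Method & Radius\\ \hline
$\norm{A}_2<1$ \cite{Wong2024} & none\\
$1$-, $\infty$-lognorms \cite{Wong2024,Davydov2021} & $\le(L+1)\sqrt{2/N}$\\
Euclidean norms, LMI \cite{Gokhale2026} & $\le2\sqrt{L+1}$\\
This paper (optimal order) & $\asymp L/\log\min\{L,N\}$
\end{tabular}
\end{ruledtabular}
\end{table}

For $L=10^2$, $10^3$ and $10^4$, the radius $L/\gamma(L)$ is about $23$, $183$
and $1490$. The Euclidean ceiling is about $20$, $63$ and $200$. The ratio grows
like $\sqrt L/\log L$. With $N\ge L$ and $L$ large, Theorem \ref{thm:L} thus
covers reservoirs that contract in no weighted Euclidean norm and in no
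diagonally weighted $1$- or $\infty$-norm.

The result can also be read as a requirement on the leak. Fix the relative
coupling $\epsilon=\norm{E}_2/L$. By \eqref{eq:asym}, the worst-case ratio of
leak to self-inhibition that is needed as $\epsilon\to0$ is
$\exp[-(\pi/2+o(1))/\epsilon]$. Euclidean norms need a ratio of at least
$(1+o(1))\epsilon^2/4$.

For design, the lognorm conditions ask the diagonal to dominate the absolute row
or column sums. Theorem \ref{thm:L} asks it to dominate only the spectral norm,
times a logarithm, so \textbf{the coupling need not be sparse}. If $E$ has
independent centered Gaussian entries of variance $g^2/N$, its row sums grow
like $g\sqrt N$ while $\norm{E}_2\to2g$. Any $g<L/(2\gamma(L))$ is then
admissible with probability tending to one as $N\to\infty$.

Three refinements are immediate when $C=I$ and $A_0=0$.
\begin{enumerate}
\item A positive diagonal change of variables commutes with $D$ and $\Delta$. So
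$G$ may be replaced by $PGP^{-1}$ for any positive diagonal $P$, as in
Ref.~\cite{Buehner2006}.
\item The triangle inequality gives $V(G_1z)\le\norm{\abs(G_1)}_2V(z)$. For
$G=G_1+G_2$ it therefore suffices that
$\norm{\abs(G_1)}_2+\gamma(L)\norm{G_2}_2<1$. Sparse strong links can thus be
handled without the logarithm.
\item For $0<k<1$, the function $e^{kt}z$ solves the VDS with leak $1-k$. The
contraction rate is therefore at least $k$ if $\gamma(L/(1-k))\norm{G}_2<1$.
\end{enumerate}

\section{Discussions}\label{sec:discussions}

\subsection{The 2-Lognorm}

Reference \cite{Wong2024} obtained no condition in terms of the $2$-lognorm
$\mu_2(A)$, the largest eigenvalue of $(A+A\T)/2$. Theorem \ref{thm:sharp} shows
that no upper bound on $\mu_2(A)$ alone can guarantee the ESP. Its matrices have
$\mu_2(A)=-L$, with $L$ as large as we please.

In particular, $A-I$ is Lyapunov diagonally stable in these examples. That
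property gives global exponential stability for every constant input
\cite{Retnaraj2026}. It was known not to give contraction in a constant metric
\cite{Kozachkov2021,Gokhale2026}, and Ref.~\cite{Kozachkov2021} left open whether
it gives contraction in some other metric. For time varying inputs it does not.
The example carries over to the Hopfield form used there through the invertible
substitution $v=Ax+u$, which gives $\dot v=-v+A\tanh v+u+\dot u$.

\subsection{Remaining Gaps}

We have not found the best constant $c_0$ in Theorem \ref{thm:N}, nor the best
dependence on $\kappa$ and $\eta$ in Theorem \ref{thm:L}. The bounds behind
\eqref{eq:asym} still differ in the triple logarithm. For $L$ below about $75$,
the radius $L/\gamma(L)$ is smaller than $2\sqrt{L+1}$, and structured matrices
may satisfy the LMI without satisfying \eqref{eq:main}. The two tests are best
used together.

The counterexample uses $M=N$ input channels and a designed input. A particular
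reservoir with a particular input may synchronize well beyond $r_*$. Finally, we
make no claim about the quality of predictions or the smoothness of the
synchronization map. Smoothness results require comparing the contraction rate
with the backward expansion of the drive \cite{Alvarez2026}.

\section{Conclusions}

Self-inhibition of strength $L$ protects a leaky reservoir against any coupling
of spectral norm up to order $L/\log\min\{L,N\}$, and no larger order is
possible. In continuous time, the explicit condition $\norm{E}_2<L/\gamma(L)$
guarantees contraction, the ESP and GS for all inputs and all network sizes. It
is asymptotically exact, including the constant $\pi/2$. The lognorm and
Euclidean conditions fall short of this threshold by unbounded factors. The gain
comes from measuring each node's trajectory by its quadratic variation, which
changes of slope cannot increase.

\appendix

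\section{Arbitrary Update Schedules}\label{app:N}

We prove Theorem \ref{thm:N}. The symbol $\lesssim$ hides absolute constants.
Fix a horizon $T$ and consider scalar sequences $f(t)$, $-1\le t\le T$, with
$f(-1)=0$. For $j\ge0$, put
\[
K_j(f)=\max\sum_{k=1}^{2^j}|f(t_k)-f(s_k)|,
\]
where the maximum is over $s_1\le t_1\le s_2\le\dots\le t_{2^j}$. Define the norm
\[
Y(f)^2=\sum_{j\ge0}2^{-j}K_j(f)^2 .
\]
It is finite because $K_j$ is bounded by the total variation. For vector
sequences, $K_j$ and $Y$ denote the Euclidean norm of the component-wise values.
We use four facts about scalar sequences.

(i) \textit{The squares of any nonoverlapping increments of $f$ sum to at most
$Y(f)^2$.} Sort the increments by decreasing size. Those of rank $2^j$ to
$2^{j+1}-1$ are each at most $2^{-j}K_j(f)$.

(ii) \textit{If $f$ equals $c_1,\dots,c_n$ on disjoint intervals and vanishes
elsewhere, then $Y(f)^2\lesssim\sum c_k^2$.} Among nonoverlapping nonzero
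increments, each interval holds at most one left and one right endpoint. So
$K_j(f)\le2\sum_{k\le2^j}c_k^*$, where $c^*$ is the decreasing rearrangement of
the $|c_k|$. The discrete Hardy inequality gives the claim.

(iii) \textit{For each $j$ there is a sequence $f_{(j)}$ with fewer than $2^j$
jumps such that}
\begin{align*}
\max|f-f_{(j)}|&\le2^{1-j}K_j(f),\\
K_k(f_{(j)})&\le K_{\min\{j,k\}}(f)\quad\text{for all }k.
\end{align*}
For $f\ne0$, start from zero and reset $f_{(j)}$ to the current value of $f$
whenever they differ by at least $2^{1-j}K_j(f)$. If this happened $2^j$ times,
we would get $K_j(f)\ge2K_j(f)$. The total variation of $f_{(j)}$ is thus at most
$K_j(f)$. Also $K_k(f_{(j)})\le K_k(f)$, because $f_{(j)}$ is $f$ composed with a
nondecreasing map. Note that $f_{(0)}=0$.

(iv) \textit{If $p(-1)=p(0)=0$ and $p(t+1)=p(t)+\theta_t(f(t)-p(t))$ with
$\theta_t\in[0,1]$, then $Y(p)\le Y(f)$.} Mark each time $t\ge0$ independently
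with probability $\theta_t$. Let $\lambda(t)$ be the last marked time before $t$,
or $-1$ if there is none. Then $p=\Ex\,f\circ\lambda$ and $\lambda$ is
nondecreasing, so $K_j(p)\le K_j(f)$.

The main step is the following bound for vector sequences, with
$m=\lceil\log_2N\rceil$:
\begin{equation}
Y(Gy)\lesssim m\norm{G}_2\,Y(y).\label{eq:YG}
\end{equation}
Assume $\norm{G}_2=1$, so that $\norm{\abs(G)}_2^2\le N\le2^m$. Write
$a_l^2=2^{-l}K_l(y)^2$. Fix $j\in\{0,m,2m,\dots\}$ and put
\[
j'=\max\{j-m,0\},\quad j''=j+2m,\quad b_j^2=\sum_{l=j'}^{j''}a_l^2 .
\]
We will show that
\begin{equation}
\sum_{k=j}^{j+m-1}2^{-k}K_k(Gy)^2\lesssim m^2b_j^2 .\label{eq:block}
\end{equation}
Since $\sum_jb_j^2\le4Y(y)^2$, summing over $j$ gives \eqref{eq:YG}. Apply (iii)
to each component and split
\[
y=y_{(j')}+w+e,\quad w=y_{(j'')}-y_{(j')},\quad e=y-y_{(j'')} .
\]

The first part vanishes if $j=0$. Otherwise
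$2^{-k}K_k(Gy_{(j')})^2\le2^{m+j'-k}a_{j'}^2=2^{j-k}a_{j'}^2$, which sums over
the block to at most $2a_{j'}^2$.

For the last part, use $K_k(f)\le2^{k+1}\max|f|$ and (iii). This gives
$2^{-k}K_k(Ge)^2\le16\cdot2^{m+k-j''}a_{j''}^2$, which sums over the block to at
most $16a_{j''}^2$.

For the middle part, (iii) gives
$\sum_i\max|w^{(i)}|^2\lesssim2^{-j'}b_j^2$. Consequently
$K_k(w)^2\lesssim4^k2^{-j'}b_j^2$, which we use for $k<j'$. For $k\ge j'$ we use
$K_k(w)\le2K_{\min\{k,j''\}}(y)$. Together these give $Y(w)\lesssim b_j$.

The vector sequence $w$ has $n\le2^{j+3m+1}$ jump times. Let
$w_0=0,w_1,\dots,w_n$ be its successive values. Form $w^{[s]}$ by replacing each
value $w_k$ with $w_{2^s\lfloor k/2^s\rfloor}$. Then
\[
w=w^{[4m+1]}+\sum_{s=0}^{4m}\big(w^{[s]}-w^{[s+1]}\big).
\]
Each term of the sum is a step sequence whose nonzero steps are nonoverlapping
increments of $w$. By (i), their squared lengths sum to at most
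$Y(w)^2\lesssim b_j^2$. The first term has at most $2^{j'}$ nonzero steps, each of
squared length $\lesssim2^{-j'}b_j^2$. Multiplying by $G$ does not increase any
of these lengths. Applying (ii) to each of the $4m+2$ terms gives
$Y(Gw)\lesssim mb_j$, and \eqref{eq:block} follows.

Now let $y$ solve \eqref{eq:async}, with $y_{-1}=0$. Its $i$th component is the
sum of two sequences. One is the sequence $p$ of (iv) with $f=(Gy)^{(i)}$. The
other equals $y_0^{(i)}\prod_{s<t}(1-(\Theta_s)_{ii})$ for $t\ge0$, and has total
variation at most $2|y_0^{(i)}|$. Hence
\[
Y(y)\le\sqrt8\,|y_0|+Y(Gy).
\]
For small enough $c_0$, \eqref{eq:YG} gives $Y(Gy)\le Y(y)/2$. Therefore
$|y_T|\le Y(y)\le6|y_0|$. \qed

\section{The Cosecant Matrix}\label{app:Q}

For $0\le m<N$, the vector with components $e^{i\pi(2m+1)k/N}$ is an eigenvector
of $Q$, and these vectors are orthogonal. The eigenvalue is
$\sum_{j=1}^{N-1}Q_je^{-i\pi(2m+1)j/N}$. Its real part cancels under
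$j\mapsto N-j$. Its imaginary part is
\[
-\frac1N\sum_{j=1}^{N-1}\sum_{|k|\le m}e^{2\pi ikj/N}=-\frac{N-1-2m}{N},
\]
by the formula for the Dirichlet kernel. So $\norm{Q}_2=(N-1)/N$.

Finally, $Q_j=Q_{N-j}$ and $Q_j\ge1/(\pi j)$. Therefore
$\sum_jQ_j\ge\frac2\pi\sum_{j<N/2}1/j\ge\frac2\pi\log(N/2)$.

\section{Nodes as Sample-and-Hold Devices}\label{app:hold}

We prove Lemma \ref{lem:hold}. Let $\Pi$ be a Poisson process of intensity $h$.
Let $\lambda(t)$ be its last point strictly before $t$, or $-\infty$ if there is
none. Put $P(t)=e^{\lambda(t)-t}v(\lambda(t))$, with $P(t)=0$ in the latter case.
The finite values of $\lambda(t)$ have density $h(s)\exp(-\int_s^th)$ on $s<t$.
Variation of constants then shows that $p(t)=\Ex P(t)$.

For $s<t$, the quantity $[P]_s^t$ vanishes if $\lambda(s)=\lambda(t)$. Otherwise
\[
[P]_s^t=e^{\lambda(t)-t}\,[v]_{\lambda(s)}^{\lambda(t)} .
\]
Since $\lambda$ is nondecreasing, $V(P)\le V(v)$ for every realization. Jensen's
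inequality, applied to each partition, gives $V(p)\le V(v)$.

Next, $v(t)-p(t)=\Ex[v]_{\lambda(t)}^t$. Jensen's inequality and the compensation
formula for Poisson processes give
\begin{align*}
\int h(v-p)^2dt&\le\int h(t)\,\Ex\big([v]_{\lambda(t)}^t\big)^2dt\\
&=\Ex\sum_{t\in\Pi}\big([v]_{\lambda(t)}^t\big)^2\le V(v)^2 .
\end{align*}
Since $h\le L$, we get $\norm{\dot p+p}^2=\int h^2(v-p)^2dt\le LV(v)^2$. \qed

\section{A Hilbert Norm for the Coupling}\label{app:fourier}

We prove Lemma \ref{lem:fourier} by placing a Hilbert norm between $X$ and $V$.
The Fourier transform is normalized to be unitary. Put
\begin{gather*}
a=1+\log L,\quad \beta=\pi L,\quad \nu=\sqrt{\omega^2+a^2},\\
F(\omega)=\frac1\nu+\frac1\beta,\quad
\norm{f}_F^2=\int F\,(1+\omega^2)|\hat f|^2d\omega,\\
R=\frac1\pi\log\Big(1+\frac{\pi\beta}a\Big)+\frac1{a-1}.
\end{gather*}
Then $\gamma(L)=2R+2/\pi$. We will show that, for scalar $f\in W^{1,2}(\Reals)$,
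\begin{align}
\norm{f}_F^2&\le(R+2/\pi)\,X(f)^2,\label{eq:up}\\
V(f)^2&\le4R\,\norm{f}_F^2 .\label{eq:down}
\end{align}
A constant matrix acts frequency by frequency, so
$\sum_i\norm{(Gz)^{(i)}}_F^2\le\norm{G}_2^2\sum_i\norm{z^{(i)}}_F^2$. The lemma
then follows from $2\sqrt{R(R+2/\pi)}\le\gamma(L)$.

\textit{Averaging over scales.} By Plancherel's theorem, $I_\delta$ in
\eqref{eq:grid} has the Fourier multiplier
$(1+e^{-2\delta}-2e^{-\delta}\cos\omega\delta)/\delta$. For $b>1$, average it
against the probability density $(b-1)^2\delta e^{-(b-1)\delta}$ on $\delta>0$.
The result is
\[
k_b\,\frac{1+\omega^2}{b^2+\omega^2},\qquad k_b=\frac{2b(b-1)}{b+1}.
\]
Now let $b=\sqrt{\xi^2+a^2}$ and use the identity
\[
J(\omega):=\frac{\beta}{\nu(\nu+\beta)}
=\frac2\pi\int_0^\infty\frac{\beta^2}{\xi^2+\beta^2}\,
\frac{d\xi}{b^2+\omega^2}.
\]
It shows that $(1+\omega^2)J$ is a positive mixture of the multipliers of the
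$I_\delta$, of total mass
\[
R_0=\frac2\pi\int_0^\infty\frac{\beta^2}{\xi^2+\beta^2}
\Big(\frac1{2b}+\frac1{b(b-1)}\Big)d\xi .
\]
The weight $\beta^2/(\xi^2+\beta^2)$ is at most one and has integral
$\pi\beta/2$, and $1/b$ decreases in $\xi$. So the first term contributes at most
\[
\frac1\pi\int_0^{\pi\beta/2}\frac{d\xi}{b}
\le\frac1\pi\log\Big(1+\frac{\pi\beta}a\Big).
\]
Because $b-1\ge b(a-1)/a$, the second contributes at most $1/(a-1)$. Thus
$R_0\le R$, and every $f\in L^2(\Reals)$ satisfies
\begin{equation}
\int(1+\omega^2)J\,|\hat f|^2d\omega\le R\,\sup_\delta I_\delta(f).
\label{eq:mix}
\end{equation}

\textit{Proof of \eqref{eq:up}.} Since $J=1/\nu-1/(\nu+\beta)$, we have
$F\le J+2/\beta$. By \eqref{eq:mix} and \eqref{eq:grid},
\[
\norm{f}_F^2\le RV(f)^2+\frac2\beta\norm{\dot f+f}^2
\le\Big(R+\frac2\pi\Big)X(f)^2 .
\]

\textit{Proof of \eqref{eq:down}.} Fix $t_0<\dots<t_n$ and numbers $c_k$ with
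$\sum c_k^2=1$. Let $\phi(t)=c_ke^{t-t_k}$ on $(t_{k-1},t_k]$, and $\phi=0$
elsewhere. Then
\begin{align*}
\sum_kc_k[f]_{t_{k-1}}^{t_k}&=\int\phi\,(\dot f+f)\,dt\\
&\le\Big(\int\frac{|\hat\phi|^2}{F}\,d\omega\Big)^{1/2}\norm{f}_F .
\end{align*}
It suffices to bound the integral in parentheses by $4R$.

Put $\psi(t)=\phi(-t)$, so that $|\hat\psi|=|\hat\phi|$. On its $k$th interval, of
length $T_k=t_k-t_{k-1}$, the function $\psi$ starts at $c_k$ and decays at unit
rate. Hence $[\psi]_{t-\delta}^t=0$ when $t$ and $t-\delta$ lie in the same
interval. Otherwise its square is at most
$2\psi(t)^2+2e^{-2\delta}\psi(t-\delta)^2$. The $k$th interval contributes to the
first term on a set of length at most $\delta$, where that term is at most
$2c_k^2$. It contributes to the second term on a set of length at most $\delta$,
where that term is at most $2c_k^2e^{-2T_k}$. Since
$\norm{\psi}^2=\frac12\sum c_k^2(1-e^{-2T_k})$,
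\begin{equation}
I_\delta(\psi)\le2\sum_kc_k^2(1+e^{-2T_k})=4-4\norm{\psi}^2 .\label{eq:atom}
\end{equation}
Next, $J\le1/a$ gives $1/F=\nu^2J\le(1+\omega^2)J+a$. By \eqref{eq:mix} and
\eqref{eq:atom},
\[
\int\frac{|\hat\psi|^2}{F}\,d\omega\le4R+(a-4R)\norm{\psi}^2 .
\]
It remains to check that $a\le4R$. The tangent bound
$\log a\le\log5+a/5-1$ gives
\[
\pi R\ge\log(\pi^2L/a)\ge\tfrac45a+\log(\pi^2/5)>\tfrac{\pi}4a .
\]
This proves \eqref{eq:down}. \qed

\section{Limits of the Earlier Conditions}\label{app:compare}

Let $N=2n$ be a power of two. Let $U$ be an $n\times n$ orthogonal Hadamard
matrix, with entries $\pm n^{-1/2}$, and put
\[
E=r\begin{bmatrix}0&U\\-U\T&0\end{bmatrix},\qquad A=-LI+E .
\]
Then $\norm{E}_2=r$. For $\sigma=\tanh$ and $B=C=I$, the closure of the set of
Jacobians contains $-I+DA$ for every slope matrix $D$. Contraction in a given
norm requires all of these matrices to have negative lognorm.

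Take $D=I$ first. The matrix $\abs(E)$ has spectral radius $r\sqrt n$, which is a
lower bound for its largest row sum and its largest column sum after any positive
diagonal similarity. Every diagonally weighted $1$- or $\infty$-lognorm of $A$ is
therefore at least $-L+r\sqrt n$. These norms require $r<(L+1)\sqrt{2/N}$.

Next take the slope matrices $\mathrm{diag}(I,0)$ and $\mathrm{diag}(0,I)$. For a
unit vector $e$, both of them and $A$ preserve the plane spanned by $(e,0)$ and
$(0,U\T e)$. On this plane they act as $D_1=\mathrm{diag}(1,0)$,
$D_2=\mathrm{diag}(0,1)$ and $A'=-LI+r\Omega$, where
$\Omega=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

Suppose that a positive definite $P$ gives contraction for both $-I+D_1A'$ and
$-I+D_2A'$. The rotation $\Omega$ commutes with $A'$ and exchanges $D_1$ with
$D_2$. So $\Omega\T P\Omega$ also gives contraction, and so does
$P+\Omega\T P\Omega=(\operatorname{tr}P)I$. Therefore
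\[
\mu_2(D_1A')=\tfrac12\big(\sqrt{L^2+r^2}-L\big)<1,
\]
which is equivalent to $r<2\sqrt{L+1}$.

\end{document}
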